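\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\textbf{Ergodic Theory and Visualization: The Number of Observables Needed to Resolve the Ergodic Partition}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ergodic partition is determined by the time averages of an infinite basis of observables, while the Mesochronic Scatter Plot (MSP) of Levnaji\'c and Mezi\'c uses only finitely many. We ask when finitely many determine the partition exactly, up to a null set. For every measure-preserving map, one generic continuous observable does so. For every smooth volume-preserving map of a torus, $d+1$ random analytic observables do so on the union of the nonuniformly hyperbolic region and all regular invariant tori of codimension at most $d$, and this number is optimal. It equals two for the standard map and three for the Froeschl\'e map, at all parameter values. On the other hand, we construct a real-analytic area-preserving map of the two-torus for which every nondegenerate MSP of $N$ H\"older observables has a smooth density in $\R^N$, for every $N$. No finite family of such observables determines its ergodic partition on any set of positive area, and its ergodic quotient has infinite Hausdorff dimension. Smooth maps with this behavior on a set of positive area exist arbitrarily close to the standard map.
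\end{abstract}

\noindent\textbf{Invariant sets can be displayed by averaging a few functions along trajectories and giving the same color to trajectories with the same averages. Such a picture is faithful only if statistically different trajectories receive different colors. We show that the number of functions this requires depends on their regularity. A single rough function always suffices. A small, explicit number of smooth functions suffices for quasiperiodic and strongly chaotic motion. Outside these two regimes no finite number of smooth functions need suffice, even in two dimensions.}

\section{Introduction}

The ergodic partition of a measure-preserving map consists of the joint level sets of the time averages of a countable basis of observables \cite{mezic,mw,mb}. Levnaji\'c and Mezi\'c \cite{lm} turned this into a visualization method by keeping $N$ observables and plotting their averages in $\R^N$. From numerical plots and a general position argument, they proposed $N=3$ as the embedding dimension for two-dimensional maps and $N=5$ for the Froeschl\'e map. They left the choice of observables open. Budi\v{s}i\'c and Mezi\'c \cite{bm} later put a Sobolev metric on the ergodic quotient and bounded the error made by truncating the Fourier basis. That gives an approximation which improves as $N\to\infty$, but does not decide whether a finite $N$ is exact.

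Two other lines of work bear on the question. Embedding theorems show that typical measurements are injective when their number exceeds twice the box dimension of the set measured \cite{syc,hk}, and almost surely injective when it exceeds the Hausdorff dimension \cite{bgs}. To apply this idea one needs a dimension bound for the ergodic quotient. In the opposite direction, the theory of \emph{emergence}, surveyed in \cite{survey}, shows that ergodic decompositions can be very large. Berger and Bochi \cite{bb} found smooth area-preserving maps of maximal emergence. Berger \cite{berger} and Delaporte \cite{delaporte} found analytic ones with maximal upper order of local emergence. These are the closest precedents for our construction. Their estimates concern covering numbers or a sequence of scales, and do not by themselves obstruct a finite embedding: the basic example in \cite{bb} is an integrable flow.

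This paper gives two positive results and a negative one. The infinite basis can always be replaced by one continuous function (Theorem~\ref{one}). On the regular and hyperbolic regions, the numbers $3$ and $5$ can be proved for the standard and Froeschl\'e maps, and they drop to $2$ and $3$ if null sets are ignored (Theorem~\ref{few}). Our main result, Theorem~\ref{none}, shows that for general analytic maps no finite number of smooth observables suffices, however well they are adapted to the map. We have not found these statements in the literature.

Section~\ref{setup} states the results. Sections~\ref{single}, \ref{regular} and \ref{solid} prove the three theorems in turn. Section~\ref{maps} applies them to the maps studied in \cite{lm}, and Section~\ref{end} concludes.

\section{The Resolution Problem}\label{setup}

\subsection{The ergodic theory background}

Let $T$ be a Borel map of a compact metric space $A$ preserving a Borel probability measure $\mu$. For $f\in L^1$ put
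\[
B^T_tf=\frac1t\sum_{j=0}^{t-1}f\circ T^j,\qquad f^*=\lim_{t\to\infty}B^T_tf .
\]
The limit exists almost everywhere (a.e.) and in $L^1$. The operator $f\mapsto f^*$ is a projection of norm one onto the invariant functions. For a.e.\ $x$ there is an ergodic measure $\nu_x$ such that $f^*(x)=\nu_x(f):=\int f\,d\nu_x$ for all continuous $f$. The ergodic sets are the level sets of $x\mapsto\nu_x$, and the measures $\nu_x$ form the ergodic quotient.

For a family $F=(f_1,\dots,f_N)$ of real observables, the MSP is the image of $F^*=(f_1^*,\dots,f_N^*)$. We say that $F$ \emph{resolves} a measurable set $B$ if, after a null set is removed from $B$,
\[
F^*(x)=F^*(x')\ \Longrightarrow\ \nu_x=\nu_{x'}\qquad(x,x'\in B).
\]
This is the condition under which the cell clustering of \cite{lm} recovers the ergodic partition of $B$ as the cells shrink. We call $F$ \emph{nondegenerate} if no nontrivial linear combination of $f_1^*,\dots,f_N^*$ is a.e.\ constant.

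\subsection{Regular tori and random observables}

Now let $A=\TT^n=\R^n/\Z^n$, let $\mu$ be volume, and let $T$ be a $C^\infty$ diffeomorphism. A \emph{regular torus} is a $C^\infty$ embedding $K:\TT^m\to A$, $m\ge1$, for which there are $\omega\in\R^m$ and positive integers $p,a,L$ with
\begin{equation}\label{torus}
\begin{gathered}
T^pK(\theta)=K(\theta+\omega),\qquad
\dist(j\cdot\omega,\Z)\ge L^{-1}|j|^{-a}\quad(0\ne j\in\Z^m),\\
\|DT^{pt}(K(\theta))\|\le L(1+t)^a\quad(t\ge0,\ \theta\in\TT^m).
\end{gathered}
\end{equation}
The last condition is automatic for Lagrangian tori of symplectic maps and for tori of codimension one (Lemma~\ref{growth}). Every point $x$ of the torus has the same measure $\nu_x=\nu_K$, given by
\[
\nu_K(f)=\int_{\TT^m}(B^T_pf)\circ K\,d\theta .
\]

The \emph{Pesin region} is the set where all Lyapunov exponents are nonzero. By Pesin's theorem \cite{pesin} it is, up to a null set, a countable union of ergodic sets of positive volume. Let $Q_d$ consist of the ergodic measures of these sets, together with the measures $\nu_K$ of all regular tori of codimension at most $d$.

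For $k\in\Z^n$ let $e_k(x)=\cos(2\pi k\cdot x)+\sin(2\pi k\cdot x)$ and $b_k=e^{-|k|}$. We metrize weak convergence of probability measures by
\[
\rho(\nu,\nu')=\sum_kb_k\,|\nu(e_k)-\nu'(e_k)| .
\]
By \emph{random observables} we mean the real-analytic functions
\begin{equation}\label{random}
f_i=\sum_kb_k\,\xi_{ik}\,e_k\qquad(1\le i\le N),
\end{equation}
where the $\xi_{ik}$ are independent and uniform on $[-1,1]$.

\subsection{The results}

\begin{theorem}\label{one}
For every $(A,\mu,T)$, the set of $f\in C(A)$ that resolve $A$ on their own contains a dense $G_\delta$ set.
\end{theorem}

\begin{theorem}\label{few}
Let $T$ be a $C^\infty$ volume-preserving diffeomorphism of $\TT^n$, let $d\ge1$ be an integer, and let $F$ consist of $N$ random observables.
\begin{itemize}
\item[(a)] $Q_d$ has Hausdorff dimension at most $d$ in the metric $\rho$.
\item[(b)] If $N\ge d+1$, then almost surely $F$ resolves a set containing the Pesin region and all regular tori of codimension at most $d$.
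\item[(c)] If $N\ge2d+1$, then almost surely $\nu\mapsto\nu(F)$ is injective on all of $Q_d$.
\end{itemize}
In general $d+1$ cannot be lowered in (b), for any choice of $C^1$ observables.
\end{theorem}

\begin{theorem}\label{none}
Let $\K$ be a countable union of compact subsets of $L^1(\TT^2)$. There is a real-analytic area-preserving diffeomorphism $T$ of $\TT^2$, arbitrarily close to the identity, with the following properties.
\begin{itemize}
\item[(a)] For every $N$ and every nondegenerate $F\in\K^N$, the law of $F^*$ has a $C^\infty$ density on $\R^N$.
\item[(b)] No finite family from $\K$ resolves any set of positive area.
\item[(c)] For every set $B$ of positive area, $\{\nu_x:x\in B\}$ has infinite Hausdorff dimension in the metric $\rho$, hence also in the Wasserstein metric.
\end{itemize}
\end{theorem}

A single class $\K$ can contain all H\"older functions, all Sobolev spaces $H^s$ with $s>0$, all functions of bounded variation, and all functions with any one prescribed modulus of continuity. In particular it can contain every Fourier and Haar observable used in \cite{lm}. Thus continuity in Theorem~\ref{one} cannot be improved to any fixed modulus, even if arbitrarily many observables are allowed.

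\section{Single-function Plots}\label{single}

The proof of Theorem~\ref{one} is a category argument of a kind familiar from ergodic optimization \cite{morris}.

\begin{proof}[Proof of Theorem~\ref{one}]
Let $(g_j)$ be dense in $C(A)$. Let $U_{j,k}$ be the set of $f\in C(A)$ for which some bounded continuous $\psi:\R\to\R$ satisfies $\|\psi(f^*)-g_j^*\|_1<1/k$. This set is open by bounded convergence.

To see that it is dense, fix $f$ and $\delta>0$. Take a finite invariant partition on whose elements $f^*$ varies by less than $\delta/2$ and $g_j^*$ by less than $1/(2k)$. Let $s$ be constant on each element, with \emph{distinct} values on distinct elements and $|s-f^*|\le\delta$. Some bounded continuous $\psi$ then satisfies $|\psi(s)-g_j^*|\le1/(2k)$. Choose continuous $h_i$ with $|h_i|\le\delta$ and $h_i\to s-f^*$ in $L^1$. Since $s-f^*$ is invariant, $(f+h_i)^*\to s$ in $L^1$. Hence $f+h_i\in U_{j,k}$ for large $i$.

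If $f$ lies in every $U_{j,k}$, then each $g_j^*$ is an $L^1$ limit of functions of $f^*$, and so equals a function of $f^*$ a.e. Outside one null set, $f^*(x)$ therefore determines all the numbers $\nu_x(g_j)$, and with them $\nu_x$.
\end{proof}

\section{The Regular and Strongly Chaotic Regions}\label{regular}

\subsection{The convergence properties and the dimension bound}

We first verify the growth condition in (\ref{torus}). The argument is the usual triangular reduction along a KAM torus \cite{llave}.

\begin{lemma}\label{growth}
Suppose $T^pK(\theta)=K(\theta+\omega)$. If $T$ is symplectic and $K$ is Lagrangian, or if $T$ preserves volume and $K$ has codimension one, then $\|DT^{pt}\|\le C(1+t)$ on the torus.
\end{lemma}

\begin{proof}
In the splitting into tangent and normal directions,
\[
DT^{pt}=\begin{pmatrix}P_t&Z_t\\0&V_t\end{pmatrix}.
\]
Since $P_tDK(\theta)=DK(\theta+t\omega)$, both $P_t$ and $P_t^{-1}$ are uniformly bounded. In the first case the symplectic form $\Omega$ pairs tangent vectors $u$ with normal vectors $w$ nondegenerately, and $\Omega(P_tu,V_tw)=\Omega(u,w)$. In the second case $V_t$ is a scalar and $|V_t\det P_t|=1$. Either way $V_t$ is uniformly bounded. Finally, $Z_t$ is a sum of $t$ products $P_{t-1-i}Z_1V_i$, evaluated along the orbit, and each product is bounded.
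\end{proof}

The next lemma uses no twist or smallness assumption. The idea is that weighted averages converge on a Diophantine torus \cite{dy} long before nearby orbits separate. Related estimates for perturbations of a KAM torus appear in \cite{szz}.

\begin{lemma}\label{dim}
For every $D>d$, the set $Q_d$ lies in a countable union of compact sets of probability measures, each of upper box dimension less than $D$.
\end{lemma}

\begin{proof}
The Pesin region contributes countably many points. For the tori, fix $\beta\in(d/D,1)$. For each $a$ choose an integer $s\ge a+2$ with $s/(s+a)\ge\beta$, and put $\ell=as+m+1$. Divide the tori into countably many classes by fixing $m,p,a,L$ in (\ref{torus}) and also requiring
\[
\|DK\|_{C^{\ell-1}}\le L,\qquad |DK(\theta)v|\ge|v|/L .
\]
We work in one class. Constants $C$ depend only on $T$ and the class, and $G=T^p$.

\emph{Convergence.} For a smooth $f$ let $g=B^T_pf$ and
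\[
W_Jg=J^{-s}\sum_{t_1,\dots,t_s=0}^{J-1}g\circ G^{t_1+\dots+t_s}.
\]
Passing from $g\circ K$ to $(W_Jg)\circ K$ preserves the mean. It multiplies the Fourier mode $j\neq0$ by a number of modulus at most
\[
\bigl(2J\dist(j\cdot\omega,\Z)\bigr)^{-s}\le(L|j|^a/J)^s .
\]
The Fourier coefficients of $g\circ K$ are at most $C\|f\|_{C^\ell}|j|^{-\ell}$. Hence, for $x$ on the torus,
\begin{equation}\label{fast}
|W_Jg(x)-\nu_K(f)|\le C\|f\|_{C^\ell}J^{-s}.
\end{equation}

\emph{Separation.} Let $x,x'$ lie on tori $K,K'$ of the class, with $|x-x'|\le r$ and $r$ small. Take $J=\lceil r^{-1/(s+a)}\rceil$ and $\Lambda=L(1+sJ)^a$. In a lift to $\R^n$, the difference $u_t=G^tx'-G^tx$ satisfies $u_{t+1}=DG(G^tx)u_t+O(|u_t|^2)$. Variation of constants gives, for $t\le sJ$,
\[
|u_t|\le\Lambda r+CsJ\Lambda\max_{i<t}|u_i|^2 .
\]
Because $s\ge a+2$, we have $J\Lambda^2r\to0$ as $r\to0$. For small $r$, induction therefore gives $|u_t|\le2\Lambda r$ for all $t\le sJ$. Combining this with (\ref{fast}) at $x$ and at $x'$,
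\[
|\nu_K(f)-\nu_{K'}(f)|\le C\|f\|_{C^\ell}(J^ar+J^{-s})\le C\|f\|_{C^\ell}\,r^\beta .
\]
Since $\sum_kb_k\|e_k\|_{C^\ell}<\infty$, it follows that $\rho(\nu_K,\nu_{K'})\le Cr^\beta$.

\emph{Counting.} Each $K$ is bi-Lipschitz, with uniform constants, on a ball of uniform radius. Its image thus contains at least $r^{-m}/C$ points at mutual distance at least $r$. The $r/2$-neighborhood of the image then has volume at least $r^{n-m}/C\ge r^d/C$. So a maximal family of tori of the class at mutual distance at least $r$ has at most $Cr^{-d}$ members, and every torus of the class comes within $r$ of one of them.

The measures of the class are therefore covered by $Cr^{-d}$ balls of radius $Cr^\beta$. Their closure is compact and has upper box dimension at most $d/\beta<D$.
\end{proof}

\subsection{The MSP embedding}

\begin{proof}[Proof of Theorem~\ref{few}]
Part (a) follows from Lemma~\ref{dim}. For (b) and (c) we adapt the covering arguments of \cite{syc,bgs}. Apply the lemma with $D=d+\frac12$, and let $Q=\bigcup_iQ^{(i)}$ be the resulting union. Each $Q^{(i)}$ is covered by $o(r^{-D})$ balls of radius $r$ as $r\to0$.

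For all values of the coefficients, $|\nu(F)-\nu'(F)|_\infty\le\rho(\nu,\nu')$. If $|\nu(e_k)-\nu'(e_k)|\ge\delta$, then conditioning on all coefficients other than $\xi_{1k},\dots,\xi_{Nk}$ gives
\begin{equation}\label{small}
\Pr\bigl(|\nu(F)-\nu'(F)|_\infty\le r\bigr)\le\bigl(r/(b_k\delta)\bigr)^N .
\end{equation}

(b) Fix a probability measure $\nu$, and fix $i,k,\delta$. Cover the set
\[
\{\nu'\in Q^{(i)}:|\nu(e_k)-\nu'(e_k)|\ge\delta\}
\]
by $o(r^{-D})$ balls of radius $r$ with centers in that set. If some member satisfies $\nu'(F)=\nu(F)$, then some center satisfies the event in (\ref{small}). This has probability $o(r^{N-D})$, which tends to zero. Taking the union over $i$, $k$ and rational $\delta>0$, we find that almost surely no $\nu'\in Q\setminus\{\nu\}$ has $\nu'(F)=\nu(F)$.

The set of pairs $(\xi,\nu)$ for which such a $\nu'$ exists is the projection of a $\sigma$-compact set, so it is Borel. By Fubini's theorem, for almost every $F$ the conclusion holds with $\nu=\nu_x$ for a.e.\ $x$. Thus $F$ resolves $\{x:\nu_x\in Q\}$, which proves (b).

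(c) Apply the same argument to the pairs in $Q^{(i)}\times Q^{(i')}$ with $|\nu(e_k)-\nu'(e_k)|\ge\delta$. They are covered by $o(r^{-2D})$ balls. The probability of a coincidence is $o(r^{N-2D})$, which tends to zero for $N\ge2d+1$.

\emph{Optimality.} Consider the twist map
\begin{equation}\label{twist}
T(x,y)=(x+y,y),\qquad x,y\in\TT^d .
\end{equation}
For a.e.\ $y$, the set $\TT^d\times\{y\}$ is a regular torus of codimension $d$. If $F$ consists of $d$ observables of class $C^1$, then $F^*=\Phi(y)$ on these tori, where $\Phi(y)=\int F(x,y)\,dx$ is a $C^1$ map from $\TT^d$ to $\R^d$. We claim that $\Phi$ is not injective on any set of full measure.

If the maximal rank of $D\Phi$ is less than $d$, the claim follows from the constant rank theorem and Fubini's theorem on an open set where this rank is attained. Otherwise the image of $\Phi$ has interior, so it contains a regular value by Sard's theorem. As $\Phi$ has degree zero, that value has at least two preimages. Two disjoint open sets are then mapped diffeomorphically onto the same ball, and the claim follows again.
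\end{proof}

\section{An Infinite-dimensional Ergodic Quotient}\label{solid}

We prove Theorem~\ref{none} by the conjugation method of Anosov and Katok \cite{ak}. The conjugacies are chosen so that each stage changes the random vector $X$ of time averages, up to a tiny error, by the rule
\[
X\ \longmapsto\ (1-c_m)X+c_mX',\qquad X'\text{ an independent copy of }X .
\]
This is a smoothing transformation in the sense of \cite{dl}. It acts on all observables at once, and it adds noise in exactly the directions in which $X$ already varies. The weights $c_m$ are summable, so the variation survives in the limit. They decay only polynomially, so the accumulated noise smooths out the exponentially small errors.

\subsection{The conjugacies}

Let $R_\alpha(x,y)=(x+\alpha,y)$. For $g\in L^1(\TT^2)$ put
\[
\overline g(y)=\int_0^1g(x,y)\,dx,\qquad S_qg=\frac1q\sum_{j=0}^{q-1}g\circ R_{j/q}.
\]
We regard functions of $y$ also as functions on $\TT^2$. For such a function $u$, let $E_nu$ be obtained by averaging $u$ over each interval $[j/n,(j+1)/n)$. All these operators are contractions of $L^1$. We have $S_qg\to\overline g$ and $E_nu\to u$ in $L^1$, and therefore uniformly on compact subsets of $L^1$.

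Let $\sigma_n$ exchange the first two base-$n$ digits of $y$. If $v$ is a vector-valued function of the first digit only, then $v$ and $v\circ\sigma_n$ are independent and have the same law.

\begin{lemma}\label{step}
Let $q\ge1$ and $n\ge2$, let $c\in(0,1)$ be rational, and let $\delta>0$. There is an area-preserving diffeomorphism $h$, commuting with $R_{1/q}$, such that
\begin{equation}\label{mix}
\bigl\|\overline{v\circ h}-(1-c)v-c\,v\circ\sigma_n\bigr\|_1\le\delta\|v\|_1
\end{equation}
for every function $v$ of the first base-$n$ digit of $y$. The lifts of $h$ and $h^{-1}$ can be taken to be entire. Alternatively, $h$ can be taken $C^\infty$ with compact support in $\TT\times(0,1)$.
\end{lemma}

\begin{proof}
The analytic case uses the block-slide maps of Banerjee and Kunde \cite{bk}, and we include the short argument. Divide the torus with coordinates $(qx\bmod1,\,y)$ into $M$ equal columns and $n^2$ equal rows, where $cM$ is an even integer. Let $\pi$ be the permutation of cells that applies $\sigma_n$ in the first $cM$ columns and fixes the other cells. It is even.

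A cyclic shift of one row, or of one column, is a shear by a step function. The supports of a row shift and a column shift share exactly one cell $(i,j)$. Their commutator is therefore a 3-cycle on $(i,j)$, $(i+1,j)$, $(i,j+1)$. These triples form a connected family covering the grid, so the 3-cycles generate the alternating group. Hence $\pi$ is a composition of step shears.

Lift these to shears $(x+s(y),y)$ and $(x,y+s(qx))$ of $\TT^2$, which commute with $R_{1/q}$, and let $h_0$ be their composition. Then $v\circ h_0$ equals $v\circ\sigma_n$ where $qx\bmod1<c$, and equals $v$ elsewhere. So the left side of (\ref{mix}) vanishes for $h_0$.

Now approximate each step function $s$ in measure by trigonometric polynomials. The composition operators of the resulting shears are isometries of $L^1$ and converge strongly, so their products converge strongly too. The functions $v$ form a finite-dimensional space, so a close enough approximation satisfies (\ref{mix}).

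For the smooth case we use the following theorem \cite{fw}. Given a permutation of the cells of a rectangular grid, there is a $C^\infty$ area-preserving diffeomorphism of the rectangle, equal to the identity near the boundary, that sends all points outside a set of arbitrarily small area into the prescribed cells. Apply this to $\pi$ on $[0,1/q]\times[0,1]$ and extend periodically.
\end{proof}

\subsection{The construction}

Let $f_0=1$ for $y<\frac12$ and $f_0=-1$ otherwise. Enlarging $\K$, we may assume that it contains all trigonometric polynomials, and that it is the union of compact sets $\K_1\subset\K_2\subset\cdots$ with $f_0\in\K_1$. Put
\[
c_m=(10m)^{-2},\qquad\eta_m=2^{-m}/100 .
\]
We construct area-preserving diffeomorphisms $H_m$ and reduced fractions $\alpha_m=p_m/q_m$, and we write
\[
T_m=H_mR_{\alpha_m}H_m^{-1},\qquad f^{[m]}=\overline{f\circ H_m}.
\]
At every stage we require
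\begin{equation}\label{equi}
q_m\ge m,\qquad\|S_{q_m}(f\circ H_m)-f^{[m]}\|_1\le\eta_m\quad(f\in\K_m).
\end{equation}
Start with $H_1=\mathrm{id}$ and $\alpha_1=1/q_1$, with $q_1$ large. Given $H_m$ and $\alpha_m$, proceed as follows.

\begin{description}
\item[step 1] Choose $n_m\ge2$ such that $\|E_{n_m}f^{[m]}-f^{[m]}\|_1\le\eta_m$ for $f\in\K_m$.

\item[step 2] Take an entire $h_m$ from Lemma~\ref{step} with $(q,n,c)=(q_m,n_m,c_m)$, and with $\delta$ so small that $\delta\|f\|_1\le\eta_m$ on $\K_m$. Put $H_{m+1}=H_mh_m$.

\item[step 3] Choose $\delta_m>0$, no larger than the preceding $\delta_j$, such that every area-preserving homeomorphism $S$ uniformly within $\delta_m$ of $T_m$ satisfies
\[
\|B^S_{q_m}f-B^{T_m}_{q_m}f\|_1\le\eta_m\qquad(f\in\K_m).
\]
This is possible for any finite set of continuous functions. It is then possible for $\K_m$, by compactness and because the operators are contractions.

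\item[step 4] Choose a rational $\alpha_{m+1}\ne\alpha_m$ so close to $\alpha_m$ that (\ref{equi}) holds at stage $m+1$, and that the lifts of $T_{m+1}^{\pm1}$ and $T_m^{\pm1}$ differ by at most $2^{-m}\delta_m$ on $\{z\in\mathbb C^2:|\operatorname{Im}z|\le m\}$. This is possible because $H_{m+1}R_{\alpha_m}H_{m+1}^{-1}=T_m$, and because the denominator of $\alpha_{m+1}$ tends to infinity as $\alpha_{m+1}\to\alpha_m$.
\end{description}

The maps $T_m$ converge to an area-preserving diffeomorphism $T$ with an entire lift, and $T$ is within $\delta_m$ of $T_m$ for every $m$. It is as close to the identity as we wish if $1/q_1$ and $\delta_1$ are small.

\subsection{The law of the time averages}

Fix $F\in\K^N$, and consider only those $m$ for which $F\in\K_m^N$. Let $\phi_m$ and $\phi$ be the characteristic functions of $F^{[m]}$ and $F^*$. For $\zeta\in\R^N$, we write $|\zeta|$ for the $\ell^1$ norm.

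\begin{lemma}\label{rec}
We have $\phi_m\to\phi$ pointwise, and
\begin{equation}\label{recursion}
\bigl|\phi_{m+1}(\zeta)-\phi_m\bigl((1-c_m)\zeta\bigr)\,\phi_m(c_m\zeta)\bigr|\le4\eta_m|\zeta| .
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be a component of $F$. Since $p_m$ and $q_m$ are coprime,
\[
B^{T_m}_{q_m}f=S_{q_m}(f\circ H_m)\circ H_m^{-1}.
\]
By (\ref{equi}) and step 3, $\|B^T_{q_m}f-f^{[m]}\circ H_m^{-1}\|_1\le2\eta_m$. As $B^T_{q_m}f\to f^*$ in $L^1$ and $H_m$ preserves area, we get $\phi_m\to\phi$.

Since $h_m$ commutes with $R_{1/q_m}$,
\[
f^{[m+1]}=\overline{S_{q_m}(f\circ H_m)\circ h_m}.
\]
Put $v=E_{n_m}f^{[m]}$. By (\ref{equi}) and step 1, $\|S_{q_m}(f\circ H_m)-v\|_1\le2\eta_m$. Step 2 then gives
\[
\|f^{[m+1]}-(1-c_m)v-c_m\,v\circ\sigma_{n_m}\|_1\le3\eta_m .
\]
Let $\chi$ be the characteristic function of the vector $E_{n_m}F^{[m]}$. By independence of the two digits,
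\[
|\phi_{m+1}(\zeta)-\chi((1-c_m)\zeta)\,\chi(c_m\zeta)|\le3\eta_m|\zeta| .
\]
Step 1 also gives $|\chi(\zeta)-\phi_m(\zeta)|\le\eta_m|\zeta|$ for all $\zeta$. Replacing $\chi$ by $\phi_m$ in both factors costs at most $\eta_m|\zeta|$ in total, which proves (\ref{recursion}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{none}]
(a) Let $F$ be nondegenerate. Let $X$ be the difference of two independent copies of $F^*$, and define $X_m$ likewise from $F^{[m]}$. For $\zeta\ne0$, the variable $\zeta\cdot X$ is nonzero with positive probability. The quadratic forms
\[
\zeta\mapsto\mathbb E\bigl[(\zeta\cdot X)^2\max(0,1-|X|_\infty/R)\bigr]
\]
increase with $R$ and have no common null vector, so one of them is positive definite. Fix that $R$. Since $X_m\to X$ in law, there is $\kappa>0$ such that the corresponding form for $X_m$ is at least $6\kappa|\zeta|^2$ for all large $m$.

Now $1-|\phi_m(\zeta)|^2=\mathbb E[1-\cos(\zeta\cdot X_m)]$, and $1-\cos u\ge u^2/3$ for $|u|\le1$. Hence, for all large $m$,
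\begin{equation}\label{gauss}
|\phi_m(\zeta)|\le e^{-\kappa|\zeta|^2}\qquad\text{whenever }|\zeta|\le1/R .
\end{equation}

Induction on $M\ge m$ in (\ref{recursion}) gives
\begin{equation}\label{product}
|\phi_M(\zeta)|\le\prod_{j=m}^{M-1}|\phi_j(c_jw_{j,M}\zeta)|+4|\zeta|\sum_{j=m}^{M-1}\eta_j,
\qquad w_{j,M}=\prod_{i=j+1}^{M-1}(1-c_i).
\end{equation}
Here $\frac12\le w_{j,M}\le1$. For large $|\zeta|$ take $m=\lceil(R|\zeta|)^{1/2}\rceil$ and $M\ge2m$. For $m\le j<2m$ we then have
\[
\frac1{3200R}\le c_jw_{j,M}|\zeta|\le\frac1R .
\]
Apply (\ref{gauss}) to these $m$ factors of (\ref{product}), bound the other factors by $1$, and let $M\to\infty$. The result is
\[
|\phi(\zeta)|\le\exp\bigl(-\kappa m/(3200R)^2\bigr)+2^{-m}|\zeta| .
\]
So $\phi$ decays faster than every power of $|\zeta|$. By Fourier inversion, the law of $F^*$ has a $C^\infty$ density.

\emph{Nondegenerate families of every size exist.} Take $F=f_0$. Then $\phi_1(\zeta)=\cos\zeta$ and $|f_0^{[m]}|\le1$, so (\ref{recursion}) gives
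\[
|\phi_{m+1}(\zeta)-\phi_m(\zeta)|\le(2c_m+4\eta_m)|\zeta| .
\]
Since $\sum_m(2c_m+4\eta_m)<0.1$, we get $|\phi(\pi/2)|<1$. Thus $f_0^*$ is not constant, and by (a) its law has a density. The space of invariant functions is therefore infinite-dimensional. The $e_k$ span a dense subspace of $L^1$, so the $e_k^*$ span an infinite-dimensional space as well. Consequently, every nondegenerate family stays nondegenerate when a suitable $e_k$ is added.

(b) Suppose that $F\in\K^N$ resolves a set $B$ of positive area. Let $F_0$ be a maximal nondegenerate subfamily, possibly empty. The other time averages in $F^*$ are a.e.\ affine functions of $F_0^*$, so $F_0$ resolves $B$ too. Choose $k$ such that $(F_0,e_k)$ is nondegenerate.

Outside a null subset of $B$, the value $e_k^*(x)=\nu_x(e_k)$ is determined by $F_0^*(x)$. By Lusin's theorem there is a compact $B'\subset B$ of positive area on which this holds and $(F_0^*,e_k^*)$ is continuous. The image of $B'$ is a compact graph, so it has Lebesgue measure zero. Yet the law of $(F_0^*,e_k^*)$ gives it positive mass, contradicting (a).

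(c) For any $N$, choose a nondegenerate family $F=(e_{k_1},\dots,e_{k_N})$. The map $\nu\mapsto\nu(F)$ is Lipschitz for $\rho$. By (a), it sends $\{\nu_x:x\in B\}$ onto a subset of $\R^N$ of positive outer measure. The Hausdorff dimension is therefore at least $N$. Finally, $\rho$ is at most a constant times the Wasserstein distance.
\end{proof}

\section{The Standard, Froeschl\'e and Extended Standard Maps}\label{maps}

\subsection{The regular and hyperbolic regions}

The standard map is
\[
y'=y+\e\sin(2\pi x),\qquad x'=x+y'\pmod1 .
\]
By Lemma~\ref{growth}, each of its smooth invariant or periodic circles on which the return map is smoothly conjugate to a Diophantine rotation is a regular torus. This includes the circles in islands of every order. Theorem~\ref{few} with $d=1$ shows that, for every $\e$, two random observables resolve the union of these circles and the Pesin region. Three separate all the corresponding ergodic measures without exception.

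The Froeschl\'e map is symplectic on $\TT^4$. For its Lagrangian KAM tori and its Pesin region the two numbers are three and five, for every coupling. The extended standard map preserves volume on $\TT^3$. For any Diophantine two-dimensional tori it possesses, together with its Pesin region, the numbers are two and three.

\subsection{All ergodic sets}

If null ergodic sets are counted too, the numbers proposed in \cite{lm} do suffice for the unperturbed maps (\ref{twist}). Each ergodic measure there is Haar measure on a set $(x+H)\times\{y\}$, where $H$ is a closed subgroup of $\TT^d$ containing $y$. There are countably many such $H$. For each one, the measure depends in a Lipschitz way on a point of the compact $d$-dimensional manifold $(\TT^d/H)\times H$. The proof of Theorem~\ref{few}(c) therefore applies, and $2d+1$ random observables separate all ergodic sets.

This fails as soon as a horseshoe appears, as the following elementary observation shows.

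\begin{proposition}\label{horse}
If a diffeomorphism has a transverse homoclinic point, then for every finite family $F$ of continuous observables, uncountably many ergodic measures share one value of $\nu(F)$.
\end{proposition}

\begin{proof}
Some iterate $T^p$ has an invariant set conjugate to the full shift on $N+2$ symbols. Its Bernoulli measures $\beta_w$ depend continuously on a point $w$ of an $(N+1)$-dimensional simplex. The measures $\nu_w=\frac1p\sum_{j<p}T^j_*\beta_w$ are ergodic for $T$. The map $w\mapsto\nu_w$ is at most $p$-to-one, since $\beta_w$ is one of the at most $p$ ergodic components of $\nu_w$ under $T^p$. By Hurewicz's theorem \cite{hw}, a continuous map from an $(N+1)$-simplex to $\R^N$ has a fiber of dimension at least one. Apply this to $w\mapsto\nu_w(F)$.
\end{proof}

The proposition applies to the standard map for all sufficiently small $\e\neq0$ \cite{gelfreich}. The measures it produces are invisible to area, in contrast with those of the next subsection.

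\subsection{Perturbations of the standard map}

\begin{corollary}\label{near}
Let $\K$ be as in Theorem~\ref{none}, and let $S$ be a $C^\infty$ area-preserving diffeomorphism of $\TT^2$ with an elliptic periodic point. Arbitrarily $C^\infty$-close to $S$ there is an area-preserving diffeomorphism with an invariant set $Y$ of positive area on which (a), (b) and (c) of Theorem~\ref{none} hold, with area restricted to $Y$ and normalized.
\end{corollary}

The standard map has the elliptic fixed point $(\frac12,0)$ for $0<\e<2/\pi$, so the corollary covers that whole range.

\begin{proof}
By \cite{gts,gt}, such an $S$ is a $C^\infty$ limit of area-preserving diffeomorphisms $S_1$ that have a \emph{periodic spot}: an open disc on which $S_1^p=\mathrm{id}$ for some $p$. This fact is used in a similar way in \cite{bb}. Taking $p$ minimal and shrinking the disc, we may assume that its $p$ images are disjoint. Let $\iota$ embed $\TT\times[-1,2]$ in the disc with constant Jacobian.

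Put
\[
\tilde f=\frac1p\sum_{j=1}^pf\circ S_1^j\circ\iota .
\]
The operator $f\mapsto\tilde f$ is bounded from $L^1(\TT^2)$ onto $L^1(\TT\times[0,1])$. Adjoin the trigonometric polynomials to $\K$. Its image $\tilde\K$ is again a countable union of compact sets, and the $\tilde e_k$ span a dense subspace.

Carry out the construction of Section~\ref{solid} on $\TT\times[0,1]$ for $\tilde\K$, with three changes:
\begin{itemize}
\item Use the compactly supported maps of Lemma~\ref{step}.
\item Extend $R_\alpha$ as $(x+\alpha\psi(y),y)$, where $\psi$ is smooth, equals $1$ on $[0,1]$, and has compact support in $(-1,2)$.
\item In step 4, use the $C^m$ distance on $\TT\times[-1,2]$.
\end{itemize}
The limit $T$ is the identity near the boundary and is arbitrarily $C^\infty$-close to the identity. It preserves $\TT\times[0,1]$ and satisfies (a) there for $\tilde\K$, and the $\tilde e_k^{\,*}$ span an infinite-dimensional space.

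Extend $\iota T\iota^{-1}$ by the identity, and set
\[
S_2=S_1\circ\iota T\iota^{-1},\qquad Y=\bigcup_{j=1}^pS_1^j\,\iota(\TT\times[0,1]).
\]
Then $S_2^j\iota=S_1^j\iota T$ for $1\le j\le p$. So the $S_2$-average of $f$ along the orbit of $\iota(w)$ equals the $T$-average of $\tilde f$ at $w$. This proves (a) on $Y$, and (b) and (c) follow as before.
\end{proof}

\section{Conclusions}\label{end}

The number of observables needed to resolve the ergodic partition is one in the continuous class. It is at most $d+1$ in the analytic class on the Pesin region and the regular tori of codimension at most $d$, and this bound is attained. It can be infinite in any class with a fixed modulus of continuity, already for analytic area-preserving maps of $\TT^2$. For those maps, every observable that is not redundant adds a full dimension to the scatter plot.

The results have two limitations. The observable of Theorem~\ref{one} depends on the map and is not explicit, whereas the random observables (\ref{random}) are drawn from one law for all maps. Also, Corollary~\ref{near} concerns perturbations of the standard map and not the map itself. We do not prove that the KAM circles and the Pesin region of the standard map fill the torus up to a null set. At every parameter for which they do, Theorem~\ref{few} shows that two analytic observables recover its entire ergodic partition.

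\end{document}
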